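\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Making Tournaments $k$-Strong via Edge Reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament is $k$-strong if, after any $k-1$ alternatives withdraw, all remaining alternatives belong to the top cycle.
The least number of edge reversals that makes a tournament $k$-strong is a margin of victory for the whole field of alternatives.
By a 1998 theorem of Bang-Jensen and Jord\'an, together with algorithms for connectivity augmentation, this number can be computed in polynomial time for tournaments with $n\ge 3k-1$ alternatives.
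In this paper, we settle the complexity of the general problem: it is NP-hard, and it has no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
Hardness holds throughout the range $2k+1\le n\le 3k-k^{\epsilon}$, for every $\epsilon>0$.
Since no tournament with $n\le 2k$ is $k$-strong, this locates the boundary of tractability up to a lower-order term.
It also follows that deciding whether a semicomplete digraph contains a spanning $k$-strong tournament is NP-complete.
\end{abstract}

\section{Introduction}

The outcome of a round-robin competition, or of the pairwise majority comparisons in an election, is a tournament.
One way to ask how firmly a tournament supports a conclusion is to count the comparisons that must be reversed before the conclusion changes.
Brill, Schmidt-Kraepelin, and Suksompong~\cite{BSS} developed this idea into the \emph{margin of victory (MoV)} of an alternative with respect to a tournament solution.
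For the top cycle, they observed that a single reversal turns any non-winner into a winner.

The question becomes much richer if membership in the top cycle has to survive withdrawals.
A tournament is \emph{$k$-strong} if the top cycle contains all remaining alternatives whenever at most $k-1$ alternatives leave.
The minimum number $r_k(T)$ of reversals that make a tournament $T$ $k$-strong has been studied in graph theory since the 1990s.
It is defined precisely when $T$ has $n\ge 2k+1$ alternatives.

A reversal deletes one edge and adds another, and the known algorithms work by showing that one of these two effects can be ignored.
Brill et al.\ proved that a minimum reversal set that dethrones a $k$-king is the same thing as a minimum length-bounded cut, so that only the deletions matter.
Bang-Jensen and Jord\'an~\cite{BJJ} proved that for $n\ge 3k-1$, the number $r_k(T)$ equals the minimum number $a_k(T)$ of edges whose \emph{addition} makes $T$ $k$-strong, so that only the additions matter.
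As $a_k(T)$ is computable in polynomial time~\cite{FJ,VB}, so is $r_k(T)$ in this range.
They also showed that the equality can fail for $n=3k-2$.
To the best of our knowledge, the complexity of computing $r_k(T)$ for $2k+1\le n\le 3k-2$ has been open since then.

In this paper, we answer this question by viewing reversal sets as cuts.
We construct tournaments in which the additions are forced by degree requirements, while the same reversals act on one particular separation purely as a cut.
Choosing the additions so that this cut does not sever too many paths turns out to be intractable.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Number of alternatives & Computing $r_k(T)$ & Reference\\
\midrule
$n\le 2k$ & undefined & \\
$2k+1\le n\le 3k-k^\epsilon$ & NP-hard, no PTAS unless $\mathrm{P}=\mathrm{NP}$ & Theorem~\ref{thm:main}\\
$n=3k-g$ & no $2^{o(g)}n^{O(1)}$ algorithm under ETH & Corollary~\ref{cor:eth}\\
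$n\ge 3k-1$ & P & \cite{BJJ,FJ,VB}\\
\bottomrule
\end{tabular}
\caption{The complexity of making a tournament $k$-strong when $k$ is part of the input. Here $\epsilon>0$ is an arbitrary constant.}
\label{tab:results}
\end{table}

\subsection{Our Results}

We show that computing $r_k(T)$ is NP-hard, and that so is approximating it within some constant factor greater than one.
This remains true if $n$ is prescribed to be any efficiently computable function of $k$ between $2k+1$ and $3k-k^\epsilon$.
The threshold $3k-1$, which arose as the limit of one method, is therefore asymptotically the limit of every polynomial-time method unless $\mathrm{P}=\mathrm{NP}$.
Table~\ref{tab:results} summarizes the picture.

The same construction shows that it is NP-complete to decide whether $r_k(T)=a_k(T)$, and whether a semicomplete digraph has a spanning $k$-strong tournament.
Finally, we reduce Bang-Jensen's conjecture on the largest possible value of $r_k(T)$ to the case $n=2k+1$. We do not resolve that conjecture.

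\subsection{Related Work}

We borrow the notion of MoV from Brill et al.~\cite{BSS}.
Their hardness proof for $k$-kings uses highly connected ``supernodes'' to make every cut irrelevant except the intended one.
We achieve the same with a pseudorandom tournament, which also lets us control all degrees exactly.

For general digraphs, minimizing the number of reversals is NP-hard for every fixed $k\ge2$.
This follows from a result of Durand de Gevigney~\cite{DdG} for $k\ge3$, and was shown by Bang-Jensen, H\"orsch, and Kriesell~\cite{BHK} for $k=2$.
Completing a partially oriented graph to a $k$-strong digraph is likewise NP-complete for $k\ge 3$~\cite{BHZ}.
These fixed-$k$ results have no analogue in tournaments.
There the problem is polynomial for every fixed $k$, since the instances with $n\le3k-2$ have bounded size.

For edge connectivity, the minimum number of reversals can be found in polynomial time through submodular flows~\cite{EG}, and Bang-Jensen and Yeo~\cite{BY} gave a formula for it in tournaments.
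Bang-Jensen conjectured in 1994 that $r_k(T)\le\binom{k+1}{2}$ whenever $n\ge2k+1$ (see~\cite{DHHR}).
Bang-Jensen, Johansen, and Yeo~\cite{BJY} proved this for $n\ge3k-1$.
Sufficient conditions for a semicomplete digraph to contain a highly connected spanning tournament are discussed by Zhou et al.~\cite{ZBZY}.

Our reduction passes through the problem of removing a perfect matching from a bipartite graph so that a large matching remains.
Kamalian and Mkrtchyan~\cite{KM} proved that the version of this problem for maximum matchings is NP-complete.
We need perfect matchings and a gap, and therefore include a short proof of the required variant.

\section{Preliminaries}

A \emph{tournament} $T$ consists of a set of $n$ \emph{alternatives} and one directed edge for each pair of alternatives.
We write $x\succ y$, and say that $x$ \emph{dominates} $y$, if the edge between them points from $x$ to $y$.
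The set of alternatives dominated by $x$ is denoted by $D(x)$.
For sets, $X\succ Y$ means that $x\succ y$ for all $x\in X$ and $y\in Y$.
The tournament obtained by reversing a set $R$ of edges is denoted by $T^R$.

A digraph is \emph{$k$-strong} if it has more than $k$ vertices and stays strongly connected after the removal of any set of at most $k-1$ vertices.
A \emph{split} of a tournament is a pair $(X,Y)$ of disjoint nonempty sets with $X\succ Y$, and its \emph{size} is $|X|+|Y|$.
A tournament fails to be strongly connected exactly when some split contains all of its alternatives. Hence, for $n>k$,
\begin{equation}\label{eq:split}
T\text{ is $k$-strong}\quad\Longleftrightarrow\quad\text{every split of $T$ has size at most }n-k.
\end{equation}
In particular, all indegrees and outdegrees in a $k$-strong tournament are at least $k$.

For a bipartite graph $G$, let $\nu(G)$ be the size of a largest matching.
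By K\H{o}nig's theorem, this is also the size of a smallest vertex cover.
We write $G-F$ for the graph obtained by deleting the edge set $F$.

\section{Margin of Victory for $k$-Strong Tournaments}

The constructive MoV of Brill et al.\ measures the cost of bringing one alternative into the winner set.
We consider the cost of keeping all alternatives in the top cycle despite withdrawals.

\begin{definition}
For a tournament $T$ with $n\ge2k+1$ alternatives, the \emph{$k$-margin} of $T$ is
\[
r_k(T)=\min\{|R| : T^R\text{ is $k$-strong}\}.
\]
\end{definition}

\begin{example}
Let $T$ have the alternatives $1,\dots,5$, with $i\succ j$ whenever $i<j$.
After reversing $(1,4)$, $(1,5)$, and $(2,5)$, each $i$ dominates $i+1$ and $i+2$ modulo $5$, and this tournament is $2$-strong.
Conversely, the indegrees of $1$ and $2$ must add up to at least four, while the edge between them contributes only one.
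Thus $r_2(T)=3$.
\end{example}

The next lemma describes when a given pair of sets is an obstacle to being $k$-strong.

\begin{lemma}\label{lem:cut}
Let $A$ and $B$ be disjoint sets of alternatives with $|A|+|B|=n-k+d$, where $1\le d\le\min\{|A|,|B|\}$.
Every split $(X,Y)$ with $X\subseteq A$ and $Y\subseteq B$ has size at most $n-k$ if and only if the edges from $B$ to $A$ contain a matching of size $d$.
\end{lemma}

\begin{proof}
Nonempty sets $X\subseteq A$ and $Y\subseteq B$ form a split exactly when $(A\cup B)\setminus(X\cup Y)$ is a vertex cover of the edges from $B$ to $A$.
The split has size greater than $n-k$ exactly when this cover has fewer than $d$ vertices.
Any cover that small leaves both $X$ and $Y$ nonempty, so the claim follows from K\H{o}nig's theorem.
\end{proof}

For the condition in Lemma~\ref{lem:cut}, reversing edges that point from $B$ to $A$ is the same as deleting them.
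This is the sense in which a reversal set acts as a cut.

\section{Computing the Margin}\label{sec:computing}

We now turn to our main result.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ with the following property.
Let $\epsilon>0$, and let $f$ be an integer function, computable in time polynomial in $k$, such that $2k+1\le f(k)\le3k-k^\epsilon$ for all sufficiently large $k$.
Given integers $k$ and $m$ and a tournament $T$ with $f(k)$ alternatives, it is NP-hard to distinguish $r_k(T)=m$ from $r_k(T)\ge(1+\gamma)m$.
\end{theorem}

Whether a tournament is $k$-strong can be checked by flow computations.
The theorem therefore implies that deciding whether $r_k(T)\le m$ is NP-complete.
We first encode satisfiability by matchings, and then embed the matching problem in a tournament.

\subsection{Disjoint Matchings}

Let $\varphi$ be a formula in conjunctive normal form with $q$ clauses, each containing at most three literals.
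We build a bipartite graph $G$ with sides $U$ and $W$.

\begin{itemize}
\item For each variable with $o\ge1$ occurrences, take a cycle of length $6o$ whose vertices alternate between $U$ and $W$.
Number its edges $0,\dots,6o-1$ in cyclic order, and number the occurrences $0,\dots,o-1$.
The \emph{occurrence edge} of occurrence $i$ is edge $6i$ if the occurrence is positive, and edge $6i+1$ if it is negative.
\item For each clause $c$, take vertices $c_U\in U$ and $c_W\in W$.
Attach to each of them a new \emph{leaf} on the opposite side.
\item For each occurrence in a clause $c$, with occurrence edge $uv$ where $u\in U$ and $v\in W$, add the two \emph{links} $c_Uv$ and $uc_W$.
\end{itemize}

Let $2L$ be the number of cycle vertices, and put $m=L+2q$ and $d=L+q$.
Then $|U|=|W|=m$ and $1\le d\le m\le11q$.

A perfect matching $F$ of $G$ contains all edges at leaves, and hence no link.
On each cycle it therefore consists of either the even or the odd edges.
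We call the variable \emph{true} if $F$ consists of the odd edges.
This is a bijection between perfect matchings and truth assignments.
An occurrence edge survives in $G-F$ exactly when its literal is true.

\begin{lemma}\label{lem:matching}
The graph $G$ has the following properties.
\begin{enumerate}
\item[(a)] For every perfect matching $F$, the number of clauses that its assignment leaves unsatisfied is $d-\nu(G-F)$.
\item[(b)] Suppose that every variable occurs at most five times, and let $F_0$ be a matching with at least $m-x$ edges.
Then some perfect matching $F$ satisfies $\nu(G-F)\ge\nu(G-F_0)-32x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s$ be the number of satisfied clauses. We show that $\nu(G-F)=L+s$.
The $L$ surviving cycle edges form a matching.
For each satisfied clause, replace the occurrence edge of one true literal by its two links.
This yields a matching of size $L+s$.

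For the converse, we exhibit a vertex cover of $G-F$ of the same size.
Take $c_W$ for each satisfied clause $c$, and take one endpoint of each surviving cycle edge $e$ as follows.
If $e$ is an occurrence edge, take its endpoint in $W$.
Otherwise, at most one endpoint of $e$ lies on an occurrence edge.
Take that endpoint if it exists, and an arbitrary endpoint if it does not.
The links of a true literal are covered by $c_W$ and by the endpoint in $W$ of its occurrence edge.
The links of a false literal are covered because both endpoints of its occurrence edge have been taken.
All other edges of $G-F$ are surviving cycle edges, which are covered as well.

(b) The matching $F_0$ misses at most $2x$ vertices, so it omits at most $2x$ edges at leaves.
Call a cycle \emph{damaged} if one of its vertices is missed by $F_0$ or is covered by a link in $F_0$.
Each link in $F_0$ causes a distinct leaf to be missed, so at most $2x$ cycles are damaged.
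On every other cycle, $F_0$ is a perfect matching.
Let $F$ be a perfect matching of $G$ that agrees with $F_0$ on those cycles.
A cycle has length at most $30$, so $|F\setminus F_0|\le2x+15\cdot2x=32x$.
Every edge of $G-F_0$ belongs to $G-F$ or to $F\setminus F_0$, which proves the inequality.
\end{proof}

\subsection{The Tournament}

Fix $G$, $m$, and $d$ as above. Let $k$ and $n$ satisfy
\begin{equation}\label{eq:parameters}
k\ge\max\{k_0,m^{10}\}\qquad\text{and}\qquad 2k+1\le n\le3k-10m,
\end{equation}
where $k_0$ is a sufficiently large absolute constant. Write $\sigma=n-2k$.

The $n$ alternatives are partitioned into three sets $A$, $B$, and $S$.
The set $S$ has size $k-d$ and is linearly ordered.
The sizes $a=|A|$ and $b=|B|$ differ by at most one and add up to $n-k+d$.
By~\eqref{eq:parameters},
\begin{equation}\label{eq:sizes}
\frac k2\le a,b\le\frac{k+\sigma}{2}+m\le k-4m.
\end{equation}
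We identify $W$ with a subset of $A$ and $U$ with a subset of $B$, and put $A_0=A\setminus W$ and $B_0=B\setminus U$.
We also fix sets $A_1\subseteq A_0$ and $B_1\subseteq B_0$ of size $m$.
The alternatives in $A_0\cup B_0\cup S$ are called \emph{ordinary}.
The following edges are fixed.

\begin{enumerate}
\item[(F1)] All edges between $A$ and $B$ point from $A$ to $B$, except that $u\succ v$ for each edge $uv$ of $G$ with $u\in U$ and $v\in W$.
We identify these exceptional edges with the edges of $G$.
\item[(F2)] Each of $U$ and $W$ induces a transitive tournament.
\item[(F3)] $A_0\setminus A_1\succ W\succ A_1$ and $B_1\succ U\succ B_0\setminus B_1$.
\item[(F4)] Each $v\in W$ dominates the first $\ell_v$ alternatives of $S$ and no others in $S$, where $\ell_v$ is chosen so that $v$ has outdegree $k-1$.
Each $u\in U$ is dominated by the first $\ell_u$ alternatives of $S$ and no others in $S$, where $\ell_u$ is chosen so that $u$ has indegree $k-1$.
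\end{enumerate}

Outside $S$, an alternative $v\in W$ dominates between $b$ and $b+2m-1$ alternatives.
A symmetric count applies to $u\in U$. Thus
\begin{equation}\label{eq:lengths}
k-b-2m\le\ell_v<k-b\qquad\text{and}\qquad k-a-2m\le\ell_u<k-a.
\end{equation}
By~\eqref{eq:sizes}, these numbers lie between $0$ and $|S|$, so (F4) is feasible.

The remaining edges join ordinary alternatives.
The next lemma, which is proved in the appendix, orients them in a pseudorandom way.

\begin{lemma}\label{lem:construction}
In time polynomial in $n$, the fixed edges can be completed to a tournament $T$ with the following properties.
\begin{enumerate}
\item[(P1)] Every ordinary alternative has indegree and outdegree at least $k$.
\item[(P2)] For distinct ordinary alternatives $y,z$, at least $k/20$ alternatives $s\in S$ satisfy $y\succ s\succ z$.
\item[(P3)] For every interval $I$ of $S$, each ordinary alternative dominates at least $|I|/4-k/100$ members of $I$, and is dominated by at least $|I|/4-k/100$ members of $I$.
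\item[(P4)] For every set $Z$ of $16$ ordinary alternatives, at most $k/20$ alternatives outside $B$ are dominated by all of $Z$, and at most $k/20$ alternatives outside $A$ dominate all of $Z$.
\item[(P5)] An ordinary alternative outside $A$ dominates at most $b/2+k/100$ members of $B$.
An ordinary alternative outside $B$ is dominated by at most $a/2+k/100$ members of $A$.
\end{enumerate}
\end{lemma}

Conditions (F1)--(F4) and (P1)--(P5) are invariant under reversing all edges and exchanging $(A,W,A_1)$ with $(B,U,B_1)$.
We use this symmetry below.

\subsection{Reversal Sets and Matchings}

We first show that every small reversal set is close to a perfect matching whose deletion leaves a large matching.

\begin{lemma}\label{lem:sound}
Suppose that $T^R$ is $k$-strong, and write $|R|=m+x$.
Then $x\ge0$, and $R$ contains a matching $F_0$ of $G$ with $|F_0|\ge m-x$ and $\nu(G-F_0)\ge d-2x$.
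\end{lemma}

\begin{proof}
Each $v\in W$ has outdegree $k-1$ in $T$, so $R$ contains an edge $e_v$ entering $v$.
These $m$ edges are distinct, whence $x\ge0$.
Similarly, $R$ contains an edge $f_u$ leaving each $u\in U$. Let
\[
F_0=\{e_v:v\in W\}\cap\{f_u:u\in U\}.
\]
Then $|F_0|\ge2m-|R|=m-x$, and so $|R\setminus F_0|\le2x$.
The edges in $F_0$ lead from $U$ to $W$, with distinct tails and distinct heads.
By (F1), they form a matching of $G$.

An edge from $B$ to $A$ in $T^R$ either belongs to $G-F_0$ or is the reversal of an edge in $R\setminus F_0$.
By~\eqref{eq:split} and Lemma~\ref{lem:cut}, the edges from $B$ to $A$ in $T^R$ contain a matching of size $d$.
At least $d-2x$ of its edges belong to $G-F_0$.
\end{proof}

For the converse, we have to rule out all splits other than those covered by Lemma~\ref{lem:cut}.

\begin{lemma}\label{lem:complete}
Let $F$ be a perfect matching of $G$.
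Every split $(X,Y)$ of $T^F$ of size greater than $n-k$ satisfies $X\subseteq A$ and $Y\subseteq B$.
Consequently, $T^F$ is $k$-strong if $\nu(G-F)\ge d$.
\end{lemma}

\begin{proof}
Reversing $F$ affects only edges between $U$ and $W$, so (F2), (F3), and (P1)--(P5) remain valid.
In $T^F$, each member of $W$ has outdegree $k$, and each member of $U$ has outdegree $n-1-k=k+\sigma-1$.
Together with (P1) and $n\ge2k+1$, this shows that all indegrees and outdegrees are at least $k$.
Let $(X,Y)$ be a split of $T^F$.

\medskip\noindent
\emph{Case 1: $Y$ contains at most $15$ ordinary alternatives.}
Let $N$ be the set of alternatives outside $Y$ that are dominated by some member of $Y$.
As $N$ is disjoint from $X\cup Y$, the split has size at most $n-k$ if $|N|\ge k$.

Suppose that $|Y|=1$, or $Y\subseteq U$, or $Y\subseteq W$.
By (F2), some $y\in Y$ dominates no other member of $Y$. Then $D(y)\subseteq N$, and we are done.

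Otherwise, $Y$ contains two alternatives $y,z$ that are neither both in $U$ nor both in $W$. We claim that
\begin{equation}\label{eq:union}
|D(y)\cup D(z)|\ge k+k/20.
\end{equation}
This suffices, because $|Y|\le15+2m\le k/20$.
Up to exchanging $y$ and $z$, there are four possibilities.
In each of them we use $m\le k^{1/10}$ and $k\ge k_0$.

\begin{itemize}
\item Both $y$ and $z$ are ordinary.
By (P2), $D(y)$ has at least $k/20$ members outside $D(z)$, and $|D(z)|\ge k$.

\item $y\in W$ and $z$ is ordinary.
The members of $S$ outside $D(y)$ form an interval of length $k-d-\ell_y\ge b-d\ge k/2-m$.
By (P3), $z$ dominates at least $k/8-m/4-k/100\ge k/20$ of them, and $|D(y)|=k$.

\item $y\in U$ and $z$ is ordinary.
The members of $S$ outside $D(y)$ form an interval of length $\ell_y\ge(k-\sigma)/2-3m$, by~\eqref{eq:sizes} and~\eqref{eq:lengths}.
By (P3),
\[
|D(y)\cup D(z)|\ge(k+\sigma-1)+\frac{k-\sigma}{8}-\frac{3m}{4}-\frac{k}{100}\ge k+\frac{k}{20}.
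\]

\item $y\in W$ and $z\in U$.
Here $D(y)$ contains $B_0$ and the first $\ell_y$ members of $S$, while $D(z)$ contains all but the first $\ell_z$ members of $S$.
By~\eqref{eq:lengths}, $\ell_z-\ell_y\le3m$.
The union therefore has at least $(b-m)+(k-d-3m)\ge3k/2-5m$ members.
\end{itemize}
This proves~\eqref{eq:union}.

\medskip\noindent
\emph{Case 2: $X$ contains at most $15$ ordinary alternatives.}
By symmetry with Case~1, the split has size at most $n-k$.

\medskip\noindent
\emph{Case 3: both $X$ and $Y$ contain at least $16$ ordinary alternatives.}
By (P4), we have $|X\setminus A|\le k/20$ and $|Y\setminus B|\le k/20$.
If $X$ contains an ordinary alternative outside $A$, then (P5) gives $|Y\cap B|\le b/2+k/100$. Since $b\ge k/2$,
\[
|X|+|Y|\le a+\frac b2+\frac{11k}{100}\le a+b-\frac{14k}{100}\le a+b-d=n-k.
\]
The same bound holds if $Y$ contains an ordinary alternative outside $B$.

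We may thus assume that the ordinary members of $X$ lie in $A_0$ and those of $Y$ lie in $B_0$.
In particular, $X\cup Y\subseteq A\cup B$.
If $X$ contains some $u\in U$, then $B_1\succ u$ implies that $B_1$ is disjoint from $Y$.
The set $B_1$ is also disjoint from $X$, so the split has size at most $a+b-m\le n-k$.
Symmetrically, if $Y$ meets $W$, then $A_1$ is disjoint from $X\cup Y$, and we obtain the same bound.
In the only remaining situation, $X\subseteq A$ and $Y\subseteq B$.

\medskip
This proves the first assertion.
The edges from $B$ to $A$ in $T^F$ are exactly those of $G-F$, so the second assertion follows from Lemma~\ref{lem:cut} and~\eqref{eq:split}.
\end{proof}

\subsection{Hardness and Its Consequences}

We use the following form of the PCP theorem, stated by Feige~\cite{Feige}.
There is a constant $\gamma_0>0$ such that, for formulas with three literals per clause and five occurrences per variable, it is NP-hard to distinguish satisfiable formulas from those for which every assignment leaves at least a $\gamma_0$-fraction of the clauses unsatisfied.

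\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon\le1$.
Given such a formula $\varphi$, construct $G$, $m$, and $d$.
Let $k$ be the maximum of $(10m)^{\lceil10/\epsilon\rceil}$ and a sufficiently large constant, and let $n=f(k)$.
Then $k^\epsilon\ge10m$, so~\eqref{eq:parameters} holds, and $n$ is polynomial in the size of $\varphi$.
Construct $T$ by Lemma~\ref{lem:construction}.

If $\varphi$ is satisfiable, Lemma~\ref{lem:matching}(a) provides a perfect matching $F$ with $\nu(G-F)=d$.
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $r_k(T)=m$.

Now suppose that every assignment leaves at least $\gamma_0q$ clauses unsatisfied, and write $r_k(T)=m+x$.
By Lemmas~\ref{lem:sound} and~\ref{lem:matching}(b), some perfect matching $F$ satisfies $\nu(G-F)\ge d-34x$.
By Lemma~\ref{lem:matching}(a), its assignment leaves at most $34x$ clauses unsatisfied.
Hence $x\ge\gamma_0q/34\ge\gamma_0m/374$, and we can take $\gamma=\gamma_0/374$.
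\end{proof}

The case $x=0$ of this argument needs no bound on the number of occurrences.
Indeed, Lemmas~\ref{lem:matching}(a), \ref{lem:sound}, and~\ref{lem:complete} show that for every formula with at most three literals per clause, and all $k,n$ satisfying~\eqref{eq:parameters},
\begin{equation}\label{eq:equivalence}
r_k(T)=m\quad\Longleftrightarrow\quad\varphi\text{ is satisfiable.}
\end{equation}
We derive three consequences.
The first concerns instances just below the threshold of Bang-Jensen and Jord\'an.

\begin{corollary}\label{cor:eth}
Unless the Exponential Time Hypothesis (ETH) fails, $r_k(T)$ cannot be computed in time $2^{o(g)}n^{O(1)}$ for tournaments with $n=3k-g$ alternatives.
\end{corollary}

\begin{proof}
Take $k=\max\{k_0,(10m)^{10}\}$ and $n=3k-10m$. Then $g=10m\le110q$.
By~\eqref{eq:equivalence}, such an algorithm would decide the satisfiability of formulas with $q$ clauses of size at most three in time $2^{o(q)}$.
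Impagliazzo, Paturi, and Zane~\cite{IPZ} showed that this contradicts ETH.
\end{proof}

The second consequence is that the tournaments in which reversing is as cheap as adding cannot be recognized efficiently, unless $\mathrm{P}=\mathrm{NP}$.

\begin{corollary}
Given a tournament $T$ and an integer $k$ with $n\ge2k+1$, it is NP-complete to decide whether $r_k(T)=a_k(T)$.
\end{corollary}

\begin{proof}
Adding the reverse of each edge in a reversal set shows that $a_k(T)\le r_k(T)$.
As $a_k(T)$ is computable in polynomial time, the problem belongs to NP.

By~\eqref{eq:equivalence}, it remains to show that our tournaments satisfy $a_k(T)=m$.
Each member of $W$ needs a new outgoing edge, so $a_k(T)\ge m$.
Let $F$ be any perfect matching of $G$, and add the reverses of its edges to $T$ while keeping the edges themselves.
If the resulting digraph were not $k$-strong, it would have disjoint nonempty sets $X,Y$ with $|X|+|Y|>n-k$ and no edge from $Y$ to $X$.
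Then $(X,Y)$ would be a split of both $T^F$ and $T$.
By Lemma~\ref{lem:complete}, $X\subseteq A$ and $Y\subseteq B$.
This contradicts Lemma~\ref{lem:cut} applied to $T$, since $F$ is a matching of size $m\ge d$ from $B$ to $A$.
\end{proof}

The third consequence concerns \emph{semicomplete} digraphs, in which every pair of vertices is joined in at least one direction.
A pair joined in both directions can be viewed as a comparison whose outcome is still open.

\begin{corollary}
Given a semicomplete digraph and an integer $k$, it is NP-complete to decide whether the digraph contains a spanning $k$-strong tournament. This holds even for digraphs with $2k+1$ vertices.
\end{corollary}

\begin{proof}
Membership in NP is clear.
Construct $T$ with $n=2k+1$, and add the reverse of every edge of $G$.
The spanning tournaments of the resulting digraph are the tournaments $T^F$ with $F\subseteq E(G)$.
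If $T^F$ is $k$-strong, all its indegrees and outdegrees equal $k$.
By (F4), $F$ is then a perfect matching, so $r_k(T)=m$ and $\varphi$ is satisfiable.
Conversely, a satisfying assignment gives a $k$-strong $T^F$ by Lemmas~\ref{lem:matching}(a) and~\ref{lem:complete}.
\end{proof}

\section{Bounds on the Margin}

Bang-Jensen's conjecture states that $r_k(T)\le\binom{k+1}{2}$, a value attained by transitive tournaments.
We show that the smallest admissible number of alternatives already captures the whole conjecture.

\begin{theorem}
Let $T$ have $n=2k+1+j$ alternatives, where $j\ge0$, and let $K=k+j$.
Obtain $T^+$ by adding $j$ alternatives that dominate all alternatives of $T$, with arbitrary edges among themselves.
Then $T^+$ has $2K+1$ alternatives, and
\[
r_k(T)-\binom{k+1}{2}\le r_K(T^+)-\binom{K+1}{2}.
\]
In particular, if the conjecture holds for all $k$ when $n=2k+1$, then it holds in general.
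\end{theorem}

\begin{proof}
Let $R$ be a minimum set of edges whose reversal makes $T^+$ $K$-strong.
After the reversals, the indegrees of the new alternatives add up to at least $jK$.
Edges among them contribute $\binom j2$, so $R$ contains at least $jK-\binom j2$ edges between new and old alternatives.
Removing the $j$ new alternatives leaves a $k$-strong tournament. Therefore
\[
r_k(T)\le r_K(T^+)-jK+\binom j2=r_K(T^+)-\binom{K+1}{2}+\binom{k+1}{2}.\qedhere
\]
\end{proof}

\section{Discussion}

We have shown that finding the fewest reversals that make a tournament $k$-strong is NP-hard, and that the known polynomial-time range $n\ge3k-1$ is asymptotically as large as possible unless $\mathrm{P}=\mathrm{NP}$.
The hardness comes entirely from the edges that reversals delete: in our instances, the optimal number of additions is always $m$, regardless of the formula.

Our results do not classify the instances in which $3k-n$ is at least two but smaller than every fixed power of $k$.
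Corollary~\ref{cor:eth} leaves room for an algorithm with running time $2^{O(3k-n)}n^{O(1)}$, and it would be interesting to know whether one exists.
Another natural question is the best achievable approximation ratio.
Theorem~\ref{thm:main} rules out an approximation scheme, in contrast to the problem of making a tournament transitive by reversals, which admits one~\cite{KS}.

Finally, Bang-Jensen's conjecture is not settled here.
Our hard instances have margin far below $\binom{k+1}{2}$, so they are no evidence against it.

\appendix
\section{Appendix}

\subsection{Omitted Proof from Section~\ref{sec:computing}}

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
We first find an orientation that behaves like a random one, then correct its degrees, and finally verify the five properties.
Recall that $2k<n\le3k$ and $m\le k^{1/10}$.
All asymptotic estimates are uniform over the parameters allowed by~\eqref{eq:parameters}.

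\paragraph{Part I.}
Orient the remaining pairs independently at random as follows.
\begin{itemize}
\item A pair inside $A_0$, inside $B_0$, or inside $S$ receives each direction with probability $1/2$.
\item For $y\in A_0$ and $s\in S$, we set $y\succ s$ with probability $1/4$.
\item For $y\in B_0$ and $s\in S$, we set $s\succ y$ with probability $1/4$.
\end{itemize}

Let $Z^+$ and $Z^-$ be disjoint sets of ordinary alternatives with $1\le|Z^+|+|Z^-|\le16$.
Let $I$ be $A_0$, $B_0$, or an interval of $S$.
The \emph{count} associated with these sets is the number of alternatives $y\in I\setminus(Z^+\cup Z^-)$ with $Z^+\succ\{y\}\succ Z^-$.
There are $O(n^{18})$ counts.
Each is a sum of at most $n$ independent indicator variables, since different choices of $y$ involve disjoint sets of pairs.

Call a count \emph{bad} if it differs from its expectation by more than $n^{0.6}$.
By Hoeffding's inequality, this happens with probability at most $2\exp(-2n^{0.2})$.
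For $k\ge k_0$, the expected number of bad counts is thus less than one.

We apply the method of conditional probabilities~\cite{AS}.
After any set of pairs has been oriented, each count is still a sum of independent indicators with known rational probabilities.
Its distribution can be computed exactly in polynomial time by adding the indicators one at a time.
We orient the pairs in turn, always choosing a direction that does not increase the conditional expected number of bad counts.
This gives, in deterministic polynomial time, an orientation with no bad count.

\paragraph{Part II.}
We have $a,b=(k+\sigma)/2+O(m)$ and $|S|=k+O(m)$.
Up to an error of $O(k^{0.6})$, the outdegree of an ordinary alternative is therefore
\[
k+\frac{3\sigma}{4}\ \text{ in }A_0,\qquad
k+\frac{\sigma}{4}\ \text{ in }B_0,\qquad
k+\frac{\sigma}{2}\ \text{ in }S.
\]
Its indegree is $2k+\sigma-1$ minus its outdegree.
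If $\sigma\ge k^{0.7}$, both degrees are at least $k$, and we make no change.

Suppose that $\sigma<k^{0.7}$.
By (F4), the members of $W$ have outdegree $k-1$ and the members of $U$ have outdegree $n-k$.
As $|U|=|W|$, the average outdegree of the ordinary alternatives is exactly $(n-1)/2$.
We can thus assign to each ordinary alternative a \emph{target} in $\{\lfloor(n-1)/2\rfloor,\lceil(n-1)/2\rceil\}$ so that the targets and the outdegrees have the same sum.
Every outdegree differs from its target by at most $k^{0.7}$.

As long as some outdegree differs from its target, choose an ordinary alternative $y$ above its target and an ordinary alternative $z$ below its target.
Choose $s\in S$ with $y\succ s\succ z$ that has so far served as the middle alternative fewer than $k^{0.8}$ times, and reverse $(y,s)$ and $(s,z)$.
This moves the outdegrees of $y$ and $z$ one step towards their targets and preserves all other outdegrees.
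It changes no fixed edge.

We check that $s$ always exists.
Each alternative serves as $y$ or $z$ at most $k^{0.7}$ times, so there are at most $3k^{1.7}$ steps.
Hence at most $3k^{0.9}$ alternatives have been used too often as the middle alternative.
Moreover, at every stage each alternative has been incident to at most $4k^{0.8}$ reversals.
In the random model, each $s\in S\setminus\{y,z\}$ satisfies $y\succ s\succ z$ with probability at least $1/16$.
The number of such $s$ is therefore always at least $k/16-O(k^{0.8})$, which exceeds $3k^{0.9}$.

When the process ends, each ordinary alternative has indegree and outdegree at least $\lfloor(n-1)/2\rfloor\ge k$.
Thus (P1) holds in both cases.

\paragraph{Part III.}
Each count involves at most $16$ distinguished alternatives, so Part~II changes it by $O(k^{0.8})$.
In the final tournament, every count is therefore within $o(k)$ of its expectation.
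The members of $U\cup W$, and the distinguished alternatives themselves, contribute only $o(k)$ to any quantity in (P2)--(P5).
It remains to compare expectations.

Every edge between an ordinary alternative and a member of $S$ has each direction with probability at least $1/4$.
This gives (P3), and it gives (P2) because $1/16>1/20$.

An ordinary alternative dominates a given ordinary alternative outside $B$ with probability at most $3/4$.
The expected number of ordinary alternatives outside $B$ that are dominated by $16$ given ones is thus at most $(3/4)^{16}\cdot3k<k/30$.
Together with the symmetric statement, this gives (P4).

Finally, an ordinary alternative outside $A$ dominates a given member of $B_0$ with probability at most $1/2$.
Together with the symmetric statement, this gives (P5).
\end{proof}

\end{document}
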